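\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\nn{{\mathbb N}}
\def\ch{{\mathfrak h}}
\def\ck{{\mathfrak k}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\Hb{\cH_{\rm b}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\Dom{{\rm Dom}\,}
\def\Op{{\rm Op}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\one{{\bf 1}}
\def\hf{\frac{1}{2}}
\def\x{\langle x\rangle}
\def\coinf{C_{0}^{\infty}}

\begin{document}
\title[Asymptotic completeness for charged $P(\varphi)_2$ models]
{A short proof of asymptotic completeness\\ for space-cutoff charged
$P(\varphi)_{2}$ models}
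\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of G\'erard's theorem that the wave operators of
the space-cutoff charged $P(\varphi)_{2}$ model are unitary, under the
original hypotheses. The proof needs no Mourre estimate, no
propagation observables, no partition of unity on Fock space and no
higher order estimates. An incoming/outgoing decomposition of the
pull-through formula shows that in an asymptotic vacuum only bosons of
vanishing momentum can be far from the origin. Each of them carries
the energy $m$. Removing them one at a time, we find that the energy
of an asymptotic vacuum lies in a countable set, so that it is a bound
state.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

\subsection{Charged $P(\varphi)_{2}$ models}\label{sec1.1}
A charged scalar field of mass $m>0$ on the line is described by the
one-particle space $\ch=L^{2}(\rr)\oplus L^{2}(\rr)$, the bosonic Fock
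space $\cH=\Gamma_{\rm s}(\ch)$ and the free Hamiltonian
\[
H_{0}=\d\Gamma(\omega),\qquad \omega=\epsilon\oplus\epsilon,\qquad
\epsilon=(D^{2}+m^{2})^{\hf},\qquad D=-\i\partial_{x}.
\]
Its real components are $\varphi_{i}(x)=\phi(\epsilon^{-\hf}\delta_{x})$
and $\pi_{i}(x)=\phi(\i\epsilon^{\hf}\delta_{x})$, where $\phi$ is the
Segal field and the argument is placed in the $i$-th summand of $\ch$.
Adding an electrostatic potential $\lambda V$ and a self-interaction
with space cutoff $g$ leads to
\[
H=H_{0}+\lambda Q+H_{I},
\]
where
\[
Q=\int V(x)\big(\pi_{1}\varphi_{2}-\pi_{2}\varphi_{1}\big)(x)\,\d x,
\qquad
H_{I}=\int g(x):\!P(\varphi_{1}(x),\varphi_{2}(x))\!:\d x.
\]
We work throughout under the hypotheses of \cite[Sect.~5]{G}:
\begin{itemize}
\item[(H1)] $P$ is a real polynomial on $\rr^{2}$ of even degree $d$,
whose part of degree $d$ is strictly positive on the unit circle. (This
is how ``bounded below'' is spelled out in \cite[Subsect.~4.1]{G}.)
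\item[(H2)] For some $s>1$ one has $g\geq0$, $g\in L^{1}(\rr)$,
$\x^{s}g\in L^{2}(\rr)$, and $V$ is real and smooth with
$|V^{(n)}(x)|\leq C_{n}\x^{-s-n}$ for all $n\in\nn$.
\item[(H3)] $\lambda$ is real and $|\lambda|<\lambda_{\rm quant}$, where
\[
\lambda_{\rm quant}^{-1}:=\hf\|\epsilon^{-1}V+V\epsilon^{-1}\|
+\frac1m\|\epsilon^{-\hf}[V,\epsilon]\epsilon^{-\hf}\|_{\rm HS}.
\]
\end{itemize}

\subsection{Asymptotic completeness}\label{sec1.2}
The main result of \cite{G} states that the asymptotic fields of $H$
exist, and that they define Fock representations whose vacua are
exactly the bound states of $H$. Equivalently, the wave operators
\[
\Omega^{\pm}:\cH_{\rm pp}(H)\otimes\Gamma_{\rm s}(\ch)\to\cH
\]
are unitary. We reprove it here as Thms.~\ref{weyl} and \ref{main}.

The proof in \cite{G} first extends Rosen's higher order estimates
\cite{Ro} to $H$, by means of lattice approximations. It then studies a
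perturbed one-particle Hamiltonian and appeals to the abstract theorem
of G\'erard and Panati \cite{GP}. That theorem follows the method of
Derezi\'nski and G\'erard \cite{DG1,DG2}, which consists of
localization in a doubled Fock space, a Mourre estimate, several
propagation estimates and geometric asymptotic completeness.
Fr\"ohlich, Griesemer and Schlein \cite{FGS} have a different proof for
massive Pauli--Fierz models, which also rests on a Mourre estimate,
propagation estimates and the doubled Fock space. We know of no earlier
proof for $P(\varphi)_{2}$ models that avoids these tools.

Our proof uses a single identity, the {\em pull-through formula}
\[
(\omega\otimes\one+\one\otimes H)A\psi=AH\psi-J\psi .
\]
Here $A\psi$ is the function $x\mapsto a(x)\psi$, and $\x^{s}J$ is
bounded on states of bounded energy. Thus $A\e^{-\i tH}\psi$ solves a
free one-particle equation with a short range source. We draw two
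conclusions from this.
\begin{enumerate}
\item In an asymptotic vacuum, bosons whose momentum is bounded away
from zero stay near the origin (Prop.~\ref{enss}).
\item An approximate eigenvector with this property has its energy in
$\sigma_{\rm pp}(H)+m\nn$ (Prop.~\ref{descent}). Indeed either it
contains a boson of vanishing momentum, whose removal lowers the energy
by $m$, or compactness forces its energy to be an eigenvalue.
\end{enumerate}
The set $\sigma_{\rm pp}(H)+m\nn$ is countable, so it carries no
continuous spectrum, and completeness follows. The argument does not
yield the Mourre estimate of \cite{GP} or the local finiteness of the
point spectrum away from thresholds.

Several ingredients are borrowed. Step (1) is the method of Enss
\cite{E}, applied to $A\e^{-\i tH}\psi$ instead of $\e^{-\i tH}\psi$.
Pull-through formulas are classical in constructive field theory, see
\cite{Ro}; for the operator $A$ see Bruneau and Derezi\'nski \cite{BD}.
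Hiroshima \cite{Hi} used the vanishing of the asymptotic annihilation
operators to bound the number of bosons in ground states. The
construction of asymptotic fields by Cook's method is due to
H{\o}egh-Krohn \cite{HK} for $P(\varphi)_{2}$. Induction on the energy
in steps of $m$, and the set $\sigma_{\rm pp}(H)+m\nn$, appear in
\cite{DG1,DG2,FGS}. Finally, we replace the higher order estimates by
an $L^{p}$ bound, obtained by a truncation argument in the style of
Moser and of Br\'ezis and Kato \cite{BK}.

Sect.~\ref{sec2} deals with the operator $Q$. In Sect.~\ref{sec3} we
construct $H$ and prove the pull-through formula. Scattering theory is
treated in Sect.~\ref{sec4}. No result of \cite{G,GP,DG1,DG2} is used.

\subsection{Notation}\label{sec1.3}
We list our conventions and the textbook facts that we need. Scalar
products are antilinear on the left, $0\in\nn$ and
$\x=(1+x^{2})^{\hf}$. An operator on one factor of a tensor product is
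denoted by the same letter on the product.

\medskip
{\it Fock space}
\medskip

The vacuum is $\Omega$, the number operator is $N$, and $\psi^{(j)}$ is
the $j$-particle component of $\psi$. We set
$\phi(F)=(a^{*}(F)+a(F))/\sqrt2$ and $W(F)=\e^{\i\phi(F)}$. Fix an
orthonormal basis $(e_{j})$ of $\ch$ made of real functions, each lying
in one of the two summands, and write $a_{j}=a(e_{j})$. Define
\[
A:\Dom N^{\hf}\to\ch\otimes\cH,\qquad
A\psi=\sum_{j}e_{j}\otimes a_{j}\psi .
\]
On $\otimes_{\rm s}^{j}\ch$ this is $\sqrt j$ times the inclusion into
$\ch\otimes(\otimes_{\rm s}^{j-1}\ch)$. One has
\[
(F\otimes\psi'|A\psi)=(\psi'|a(F)\psi),\quad
\|A\psi\|=\|N^{\hf}\psi\|,\quad
\|\omega^{\hf}A\psi\|=\|H_{0}^{\hf}\psi\|.
\]

\medskip
{\it Gaussian representation}
\medskip

We identify $\cH$ with $L^{2}(\mu)$, where $\mu$ is a probability
measure for which the $X_{j}=a_{j}+a_{j}^{*}$ are independent standard
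Gaussian variables. Then $\ch\otimes\cH=L^{2}(\mu;\ch)$ and $A$ is the
gradient. The pointwise norm of an $\ch$-valued function is written
$|\cdot|$. For (F1)--(F3) below see \cite[Sects.~X.7, X.9]{RS} and
\cite[Chap.~I]{Si}; for (F4) see \cite[Prop.~1.2.3]{N}.
\begin{itemize}
\item[(F1)] If $u\in\cH$ has at most $n$ particles, then
\[
\|u\|_{L^{p}}\leq(p-1)^{n/2}\|u\|\quad(2\leq p<\infty),\qquad
\|u\psi\|\leq C_{n}\|u\|\|(N+1)^{n/2}\psi\|.
\]
Expanding in the basis $(e_{j})$, one gets the same bounds for
$\ch$-valued $u$.
\item[(F2)] $\e^{-\tau N}$ is a strongly continuous semigroup on
$L^{p}(\mu)$ for $2\leq p<\infty$.
\item[(F3)] If $U$ is real, $U\in L^{p}(\mu)$ for all $p<\infty$ and
$\e^{-tU}\in L^{1}(\mu)$ for all $t>0$, then $H_{0}+U$ is bounded below
on $\Dom H_{0}\cap\Dom U$.
\item[(F4)] If $\Phi:\cc\simeq\rr^{2}\to\cc$ is $C^{1}$ with bounded
differential and $\psi\in\Dom N^{\hf}$, then
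$\Phi(\psi)\in\Dom N^{\hf}$ and
\[
A\Phi(\psi)=\partial_{1}\Phi(\psi)\,A\Re\psi
+\partial_{2}\Phi(\psi)\,A\Im\psi .
\]
\end{itemize}

\medskip
{\it Pseudodifferential calculus}
\medskip

Let $S^{p,q}$ be the class of symbols satisfying
$|\partial_{x}^{\alpha}\partial_{k}^{\beta}f|\leq
C_{\alpha\beta}\x^{p-\alpha}\langle k\rangle^{q-\beta}$, and let
${\rm Op}$ be the Weyl quantization. If $f\in S^{p,q}$ and
$f'\in S^{p',q'}$, then
\begin{equation}\label{pdo}
\Op f\;\Op f'-\Op(ff')\in\Op S^{p+p'-1,\,q+q'-1},
\end{equation}
see \cite[Thm.~18.5.4]{Ho}. Operators in $\Op S^{-1,-1}$ are
Hilbert--Schmidt, since their symbols are square integrable.

\section{Local charge operator}\label{sec2}
Set $\tilde V=\epsilon^{\hf}V\epsilon^{-\hf}$ and
\[
T=\begin{bmatrix}0&\tilde V\\-\tilde V&0\end{bmatrix},\qquad
B=\frac{\i}{2}(T-T^{*}),\qquad K=\frac{\i}{2}(T+T^{*}).
\]
Then $B^{*}=B$ and $K^{*}=-K$. Since $T$ is real, the matrix
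$K_{jl}=(e_{j}|Ke_{l})$ is symmetric, and $(F|BF)=0$ for real $F$.
Expanding the fields in the basis gives the formal expression
$Q=\frac{\i}{2}\sum T_{jl}(a_{j}^{*}-a_{j})(a_{l}^{*}+a_{l})$, that is
\begin{equation}\label{defQ}
Q=\d\Gamma(B)+Q_{+}+Q_{+}^{*},\qquad
Q_{+}=\hf\sum_{j,l}K_{jl}a_{j}^{*}a_{l}^{*}.
\end{equation}
We also introduce the $\ch$-valued function $Z=\sum_{l}X_{l}Ke_{l}$.

\begin{lemma}\label{charge}
\begin{enumerate}
\item $\x^{s}B$ is bounded and $\x^{s}K$ is Hilbert--Schmidt. In
particular the terms in \eqref{defQ} are $N$-bounded, and
$\x^{s}Z\in L^{2}(\mu;\ch)$.
\item On finite particle vectors one has
\begin{align}
AQ-QA&=Z+(B-K)A,\label{commQ}\\
(\psi'|Q\psi)&=(A\psi'|BA\psi)+\tfrac12(A\psi'|Z\psi)
+\tfrac12(Z\psi'|A\psi).\label{formQ}
\end{align}
The form \eqref{formQ} is continuous on $\Dom N^{\hf}$.
\item $\pm Q\leq\lambda_{\rm quant}^{-1}H_{0}+C$.
\end{enumerate}
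\end{lemma}

\begin{proof}
By \eqref{pdo}, $\x^{s}(\tilde V-V)$ and $\x^{s}(\tilde V^{*}-V)$
belong to $\Op S^{-1,-1}$. As $\x^{s}V$ is bounded, (1) follows.

The commutation relations give $[A,\d\Gamma(B)]=BA$, $[A,Q_{+}^{*}]=0$
and
\[
[A,Q_{+}]\psi=\sum_{j,l}K_{jl}\,e_{j}\otimes a_{l}^{*}\psi=Z\psi-KA\psi,
\]
which proves \eqref{commQ}. They also give
$(\psi'|Q_{+}\psi)=\hf(A\psi'|Z\psi-KA\psi)$. When we add the adjoint
form, the terms containing $KA$ cancel because $K^{*}=-K$. This proves
\eqref{formQ}, and the continuity follows from (F1).

By the last display
$\|Z\psi-KA\psi\|\leq\|K\|_{\rm HS}\|(N+1)^{\hf}\psi\|$, so that
\[
\pm Q\leq\|\omega^{-\hf}B\omega^{-\hf}\|H_{0}+\|K\|_{\rm HS}(N+1).
\]
Here $\|\omega^{-\hf}B\omega^{-\hf}\|=\hf\|\epsilon^{-1}V+V\epsilon^{-1}\|$,
$\|K\|_{\rm HS}=2^{-\hf}\|\epsilon^{-\hf}[V,\epsilon]\epsilon^{-\hf}\|_{\rm HS}$
and $N\leq H_{0}/m$. This proves (3).
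\end{proof}

\section{Charged $P(\varphi)_{2}$ Hamiltonians}\label{sec3}

\subsection{Construction of the Hamiltonian}\label{sec3.1}
In the Gaussian representation $H_{I}$ is multiplication by a real
function with at most $d$ particles, again denoted by $H_{I}$. Its
$j$-particle component is a constant tensor in $\otimes^{j}\cc^{2}$
multiplied by
\[
w_{j}(x_{1},\dots,x_{j})=\int g(y)\prod_{i=1}^{j}\gamma(x_{i}-y)\,\d y,
\]
where $\gamma$ is the convolution kernel of $\epsilon^{-\hf}$. This
Bessel kernel is even and satisfies
$0\leq\gamma(x)\leq C|x|^{-\hf}\e^{-m|x|/2}$, see \cite[Sect.~V.3]{St}.

\begin{lemma}\label{inter}
\begin{enumerate}
\item $H_{I}\in L^{2}(\mu)$ and $\x^{s}(AH_{I})\in L^{2}(\mu;\ch)$.
\item For each $\eta>0$ the negative part of $H_{I}$ satisfies
$(H_{I})_{-}\leq\eta H_{0}+C_{\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_{s}=\x^{s}g$ and $\gamma_{s}=\x^{s}\gamma$. From
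$\langle x_{1}\rangle\leq2\langle y\rangle\langle x_{1}-y\rangle$ and
Young's inequality we get, for $j\geq1$,
\[
\|\langle x_{1}\rangle^{s}w_{j}\|^{2}
\leq C\iint g_{s}(y)g_{s}(y')(\gamma_{s}*\gamma_{s})^{j}(y-y')\,\d y\,\d y'
\leq C\|g_{s}\|_{2}^{2}\|\gamma_{s}\|_{2j/(j+1)}^{2j}.
\]
This is finite because $1\leq2j/(j+1)<2$, which proves (1).

Part (2) is Nelson's bound, and the usual proof \cite[Chap.~V]{Si}
applies to two components as follows. Let $H_{I,\kappa}$ be obtained by
restricting the fields to momenta $|k|\leq\kappa$. The kernels $w_{j}$
are those of the one-component model, so
$\|H_{I}-H_{I,\kappa}\|\leq C\kappa^{-\beta}$ for some $\beta>0$. The
cutoff fields have variance $v=O(\log\kappa)$, and Wick ordering adds
to $P$ terms $v^{j}P_{j}$ with $\deg P_{j}\leq d-2j$. Hence (H1) and
$0\leq g\in L^{1}$ give $H_{I,\kappa}\geq-C(\log\kappa)^{d/2}$. By
Chebyshev's inequality and (F1) with $p=\kappa^{\beta/d}$,
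\[
\mu\big(H_{I}\leq-C(\log\kappa)^{d/2}-1\big)
\leq(Cp^{d/2}\kappa^{-\beta})^{p}\leq\exp(-\kappa^{\beta/d})
\]
for large $\kappa$. Therefore $\e^{t(H_{I})_{-}}\in L^{1}(\mu)$ for all
$t>0$, and we apply (F3) to $U=-\eta^{-1}(H_{I})_{-}$.
\end{proof}

By Lemmas \ref{charge}, \ref{inter} and (H3), the form
$\lambda Q-(H_{I})_{-}$ has relative bound less than $1$ with respect
to $H_{0}$. Consequently the form
\[
\cE(\psi',\psi)=(\omega^{\hf}A\psi'|\omega^{\hf}A\psi)
+\lambda(\psi'|Q\psi)+\int H_{I}\overline{\psi'}\psi\,\d\mu
\]
is closed and bounded below on $\Dom H_{0}^{\hf}\cap\Dom|H_{I}|^{\hf}$.
We denote by $H$ the associated selfadjoint operator. Lemma \ref{core}
will show that it is the Hamiltonian of \cite{G}. We fix $b,c>0$ such
that
\begin{equation}\label{first}
H_{0}+N+1\leq c(H+b),
\end{equation}
and we denote the spaces of states of bounded energy by
\[
\cH_{E}=\one_{]-\infty,E]}(H)\cH,\qquad \Hb=\bigcup_{E\in\rr}\cH_{E}.
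\]
By \eqref{first}, $A$ is bounded on each $\cH_{E}$.

\subsection{An $L^{p}$ estimate and essential selfadjointness}
\label{sec3.2}

\begin{proposition}\label{Lp}
There exists $p>2$ such that $\|\psi\|_{L^{p}}\leq C_{E}\|\psi\|$ for
all $E$ and all $\psi\in\cH_{E}$.
\end{proposition}

\begin{proof}
We may assume $E\geq\inf\sigma(H)$. Fix $0<\alpha\leq\hf$ with
$4c\alpha^{2}\leq1$. For $0<\vartheta<1$ set
\[
f(r)=\Big(\frac{1+r^{2}}{1+\vartheta r^{2}}\Big)^{\alpha/2},\qquad
M=\sup\big\{\|f(|\psi|)\psi\|:\psi\in\cH_{E},\ \|\psi\|\leq1\big\}.
\]
Then $0\leq rf'(r)\leq\alpha f(r)$, and $M<\infty$ since $f$ is
bounded. We will bound $M$ independently of $\vartheta$. Letting
$\vartheta\to0$ then proves the proposition with $p=2+2\alpha$.

Let $\psi\in\cH_{E}$ with $\|\psi\|\leq1$, and put $\rho=f(|\psi|)$,
$u=\rho\psi$. By (F4), $u$ and $\rho^{2}\psi$ lie in the form domain,
and
\[
Au=\rho A\psi+\psi A\rho,\qquad
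A(\rho^{2}\psi)=\rho^{2}A\psi+2\rho\psi A\rho .
\]
We insert this in $\cE$, using \eqref{formQ}. The terms containing $Z$
or $H_{I}$ contribute equally to $\cE(u,u)$ and to
$\Re\cE(\rho^{2}\psi,\psi)$. The other terms give the IMS formula
\[
\cE(u,u)-\Re\cE(\rho^{2}\psi,\psi)
=\|\psi\,\omega^{\hf}A\rho\|^{2}+\lambda(\psi A\rho|B\psi A\rho),
\]
and the last term vanishes because $A\rho$ is real. Since
$\omega^{\hf}$ is real, (F4) also gives the pointwise bound
\[
|\psi\,\omega^{\hf}A\rho|\leq\alpha|\rho\,\omega^{\hf}A\psi|
\leq\alpha|\omega^{\hf}Au|+\alpha|\psi\,\omega^{\hf}A\rho|.
\]
Hence $\|\psi\,\omega^{\hf}A\rho\|\leq2\alpha\|H_{0}^{\hf}u\|$. By
\eqref{first} and the choice of $\alpha$ we obtain
\[
\|N^{\hf}u\|^{2}\leq c\,\Re(\rho^{2}\psi|(H+b)\psi).
\]
The vector $\psi'=(E+b)^{-1}(H+b)\psi$ is again in the unit ball of
$\cH_{E}$. As $f$ is increasing, we have
$f(r)^{2}rr'\leq f(r)^{2}r^{2}+f(r')^{2}r'^{2}$ for $r,r'\geq0$. Taking
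$r=|\psi|$, $r'=|\psi'|$ we get
\[
\|N^{\hf}u\|\leq C_{1}M,\qquad C_{1}^{2}=2c(E+b).
\]
The set $\Sigma=\{|\psi|>\ell\}$ has measure at most $\ell^{-2}$. By
H\"older's inequality and (F1),
\begin{align*}
\|u\|&\leq\|\one_{\Sigma^{\rm c}}u\|
+\mu(\Sigma)^{\frac14}\|\one_{\{N\leq n\}}u\|_{L^{4}}
+\|\one_{\{N>n\}}u\|\\
&\leq\langle\ell\rangle^{\alpha}
+\big(\ell^{-\hf}3^{n/2}+C_{1}n^{-\hf}\big)M .
\end{align*}
Choose $n$, then $\ell$, so that the bracket is at most $\hf$. The
supremum over $\psi$ gives $M\leq2\langle\ell\rangle^{\alpha}$.
\end{proof}

The space $\cD=\Dom H_{0}\cap\bigcap_{n}\Dom N^{n}$ is contained in
$\Dom H$, and $H$ acts on it as the operator sum
$H_{0}+\lambda Q+H_{I}$.

\begin{lemma}\label{core}
Let $\psi\in\Hb$ and $\psi^{\tau}=\e^{-\tau N}\psi$, $\tau>0$. Then
$\psi^{\tau}\in\cD$, and as $\tau\to0$ one has $\psi^{\tau}\to\psi$
both in $L^{p}(\mu)$ and in the graph norm of $H$.
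\end{lemma}

In particular $\cD$ is a core for $H$. So $H$ is the closure of the
operator sum on $\Dom H_{0}\cap\Dom N^{d/2}$, and it coincides with the
selfadjoint extension considered in \cite{G}.

\begin{proof}
The convergence in $L^{p}$ follows from Prop.~\ref{Lp} and (F2). By
(F1) and H\"older's inequality it implies
$H_{I}\psi^{\tau}\to H_{I}\psi$ in $\cH$. For $\psi'\in\Dom H_{0}$ we
have $\e^{-\tau N}\psi'\in\cD$ and
$(H\e^{-\tau N}\psi'|\psi)=(\psi'|\e^{-\tau N}H\psi)$. Since
$Q\e^{-\tau N}$ is bounded, this shows that $\psi^{\tau}\in\Dom H_{0}$
and that
\[
H\psi^{\tau}=\e^{-\tau N}(H\psi-H_{I}\psi)+H_{I}\psi^{\tau}
+\lambda[Q,\e^{-\tau N}]\psi .
\]
Finally
$[Q,\e^{-\tau N}]=\big((1-\e^{-2\tau})Q_{+}+(1-\e^{2\tau})Q_{+}^{*}\big)\e^{-\tau N}$.
So for $\tau\leq1$ the last term has norm at most
$C\|\tau(N+1)\e^{-\tau N}\psi\|$, which tends to $0$.
\end{proof}

\subsection{The pull-through formula}\label{sec3.3}
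Set
\[
L=\omega\otimes\one+\one\otimes H,\qquad
J\psi=Y\psi+\lambda(B-K)A\psi,
\]
where $Y$ is the $\ch$-valued function $(AH_{I})+\lambda Z$.

\begin{proposition}\label{pull}
If $\psi\in\cH_{E}$, then $A\psi\in\Dom L$ and
\begin{equation}\label{PT}
LA\psi=AH\psi-J\psi,\qquad\|\x^{s}J\psi\|\leq C_{E}\|\psi\|.
\end{equation}
If $\psi,\psi'\in\Hb$ and at least one of them belongs to $\cH_{E}$,
then
\begin{equation}\label{Jbound}
|(F\otimes\psi'|J\psi)|\leq C_{E}\|\x^{-s}F\|\|\psi'\|\|\psi\|,
\qquad F\in\ch .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{charge}, \ref{inter} and (F1), the function $|\x^{s}Y|$
is in $L^{q}(\mu)$ for all $q<\infty$. By Prop.~\ref{Lp},
multiplication by it is bounded from $\cH_{E}$ to $\cH$. Moreover
$\x^{s}(B-K)$ is bounded. This gives the estimate in \eqref{PT}, and
hence \eqref{Jbound} when $\psi\in\cH_{E}$. When $\psi'\in\cH_{E}$ we
let $|\x^{s}Y|$ act on $\psi'$, and we write the remaining term as
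$\lambda(a^{*}((B-K)^{*}F)\psi'|\psi)$ and use \eqref{first}.

Let $F\in\Dom\omega$. By \eqref{commQ} and the Leibniz rule for $A$,
\[
(\omega F\otimes\psi'+F\otimes H\psi'|A\psi)
=(a^{*}(F)\psi'|H\psi)-(F\otimes\psi'|J\psi)
\]
for finite particle vectors $\psi,\psi'\in\Dom H_{0}$. The identity
extends to $\cD$ by truncating the particle number and using (F1). It
then extends to $\Hb$ by Lemma \ref{core} and \eqref{first}. The
vectors $F\otimes\psi'$ with $F\in\Dom\omega$, $\psi'\in\Hb$ span a
core for $L$, so \eqref{PT} follows.
\end{proof}

\section{Scattering theory for charged $P(\varphi)_{2}$ Hamiltonians}
\label{sec4}
From now on we use only \eqref{first} and Prop.~\ref{pull}. We write
\[
F_{t}=\e^{-\i t\omega}F,\qquad\psi_{t}=\e^{-\i tH}\psi,\qquad
A_{t}=\e^{\i tL}A\e^{-\i tH}.
\]
Integrating \eqref{PT} gives
\begin{equation}\label{duhamel}
A_{t}\psi=A_{t'}\psi+\i\int_{t}^{t'}\e^{\i rL}J\psi_{r}\,\d r,
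\qquad\psi\in\Hb .
\end{equation}
We give the proofs for $t\to+\infty$. For $t\to-\infty$ one reverses
the sign of time and exchanges the operators $P^{+}_{R}$ and
$P^{-}_{R}$ defined below.

\subsection{Free propagation}\label{sec4.1}
For $\chi\in\coinf(\rr\setminus\{0\})$ let
$\chi_{\pm}=\one_{\{\pm k>0\}}\chi$. For $R\geq0$ we split
$\one_{\{|x|>R\}}\chi(D)=P_{R}^{+}+P_{R}^{-}$ into an outgoing and an
incoming part:
\[
P_{R}^{\pm}=\one_{\{x>R\}}\chi_{\pm}(D)+\one_{\{x<-R\}}\chi_{\mp}(D).
\]
Let $\ch_{0}$ be the dense subspace of those $F\in\ch$ whose Fourier
transform is in $\coinf(\rr\setminus\{0\};\cc^{2})$.

\begin{lemma}\label{free}
\begin{enumerate}
\item $\|P_{R}^{\pm}\e^{\pm\i t\omega}\x^{-s}\|\leq
C_{\chi}\langle R+t\rangle^{-s}$ for $R,t\geq0$.
\item $\|\x^{-s}F_{t}\|\leq C_{F}\langle t\rangle^{-s}$ for
$F\in\ch_{0}$ and $t\in\rr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using reflection and complex conjugation, it suffices in (1) to treat
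$\one_{\{x>R\}}\chi_{+}(D)\e^{\i t\epsilon}\x^{-s}$. Choose $\nu>0$
with $\epsilon'(k)\geq\nu$ on the support of $\chi_{+}$. Set
$r=R+\nu t$; we may assume $r\geq1$. The kernel of
$\chi_{+}(D)\e^{\i t\epsilon}$ is
\[
\frac{1}{2\pi}\int\e^{\i(k(x-y)+t\epsilon(k))}\chi_{+}(k)\,\d k .
\]
For $x>R$ and $y\leq r/2$, the derivative of the phase is at least
$w:=x-y+\nu t\geq r/2$, and its higher derivatives are $O(t)=O(w)$.
Integrating by parts, we see that the kernel is $O(w^{-n})$ for every
$n$. By Young's inequality the region $y\leq r/2$ contributes
$O(r^{1-n})$ to the norm. The region $y>r/2$ contributes $O(r^{-s})$
because of the weight.

For (2), the same integration by parts gives $F_{t}(x)=O(|t|^{-n})$ for
$|x|\leq\nu|t|/2$, with a suitable $\nu>0$. Elsewhere the weight is
$O(|t|^{-s})$.
\end{proof}

\subsection{Asymptotic fields}\label{sec4.2}

\begin{lemma}\label{cook}
Let $F\in\ch_{0}$ and $\psi\in\Hb$. The weak limit $A^{+}\psi$ of
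$A_{t}\psi$ and the norm limits $a^{+\sharp}(F)\psi$ of
$\e^{\i tH}a^{\sharp}(F_{t})\psi_{t}$ exist as $t\to+\infty$, where
$a^{\sharp}$ stands for $a$ or $a^{*}$. For $\psi'\in\Hb$,
\begin{equation}\label{dual}
(F\otimes\psi'|A^{+}\psi)=(\psi'|a^{+}(F)\psi)=(a^{+*}(F)\psi'|\psi).
\end{equation}
If $\Lambda>0$ is such that $F=\one_{[m,\Lambda]}(\omega)F$, then
\begin{equation}\label{transfer}
a^{+}(F)\cH_{E}\subset\cH_{E-m},\qquad
a^{+*}(F)\cH_{E}\subset\cH_{E+\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
The analog of \eqref{dual} holds at each finite time. If one of
$\psi,\psi'\in\Hb$ is in $\cH_{E}$, then \eqref{duhamel},
\eqref{Jbound} and Lemma \ref{free} (2) give
\[
|(F\otimes\psi'|(A_{t}-A_{t'})\psi)|\leq
C_{E,F}\,t^{1-s}\|\psi'\|\|\psi\|,\qquad1\leq t\leq t'.
\]
Taking the supremum over the other vector, we obtain the two norm
limits. The weak limit exists because $A_{t}$ is bounded on $\cH_{E}$
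uniformly in $t$.

By construction $\e^{\i tL}A^{+}=A^{+}\e^{\i tH}$ on each $\cH_{E}$, so
$A^{+}$ intertwines the spectral projections of $H$ and $L$. The range
of $\one_{]-\infty,E]}(L)$ is contained in $\ch\otimes\cH_{E-m}$, and
the range of $\one_{]-\infty,E+\Lambda]}(L)$ contains
$F\otimes\cH_{E}$. Together with \eqref{dual} this proves
\eqref{transfer}.
\end{proof}

\begin{theorem}\label{weyl}
For every $F\in\ch$ the limits
\[
W^{\pm}(F)=\mathop{\text{\rm s-lim}}_{t\to\pm\infty}
\e^{\i tH}W(F_{t})\e^{-\i tH}
\]
exist. They are unitary, depend strongly continuously on $F$, and
satisfy
\[
W^{\pm}(F)W^{\pm}(G)=\e^{-\frac{\i}{2}\Im(F|G)}W^{\pm}(F+G),\qquad
\e^{\i tH}W^{\pm}(F)\e^{-\i tH}=W^{\pm}(F_{-t}).
\]
\end{theorem}

\begin{proof}
Let first $F\in\ch_{0}$. The symmetric operator
$\phi^{+}(F)=(a^{+*}(F)+a^{+}(F))/\sqrt2$ preserves $\Hb$. By
\eqref{first} and \eqref{transfer},
\[
\|\phi^{+}(F)^{n}\psi\|\leq C^{n}(E+b+n\Lambda)^{n/2}\|\psi\|,
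\qquad0\neq\psi\in\cH_{E}.
\]
By Nelson's analytic vector theorem \cite[Thm.~X.39]{RS}, $\phi^{+}(F)$
is essentially selfadjoint on $\Hb$. The selfadjoint operators
$\e^{\i tH}\phi(F_{t})\e^{-\i tH}$ converge to it on this core, hence
in the strong resolvent sense. Their unitary groups therefore converge
strongly, and
\begin{equation}\label{gen}
W^{+}(\theta F)=\e^{\i\theta\phi^{+}(F)},\qquad\theta\in\rr,\ F\in\ch_{0}.
\end{equation}
For $F,G\in\ch$ and $\psi\in\cH_{E}$, the Weyl relations and
\eqref{first} give
\[
\|(W(F_{t})-W(G_{t}))\psi_{t}\|\leq C_{E}(1+\|G\|)\|F-G\|\|\psi\|,
\]
uniformly in $t$. This yields the existence of $W^{+}(F)$ for all $F$
and its continuity. The two identities follow by passing to the limit,
and the first one implies unitarity.
\end{proof}

\subsection{Asymptotic vacua}\label{sec4.3}
For each integer $l\geq1$ fix $\chi_{l}\in\coinf(\rr\setminus\{0\})$
with $0\leq\chi_{l}\leq1$ and $\chi_{l}(k)=1$ for $1/l\leq|k|\leq l$.
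We will use vectors $\Psi\in\ck\otimes\cH$, where the auxiliary Hilbert
space $\ck$ serves to store the bosons that have been removed. If $q$
is a bounded operator on $\ch$ and $j\geq1$, we write $[q]\Psi^{(j)}$
for the result of applying $q$ to one of the $j$ particles of
$\Psi^{(j)}$. By symmetry its norm does not depend on which particle is
chosen, and
\begin{equation}\label{sector}
\|[q]\Psi^{(j)}\|\leq\|qA\Psi\|.
\end{equation}

\begin{definition}
A bounded sequence $(\Psi_{n})$ in $\ck\otimes\cH$ is {\em slow} if for
all $j,l\geq1$
\[
\lim_{R\to\infty}\limsup_{n\to\infty}
\big\|[\one_{\{|x|>R\}}\chi_{l}(D)]\Psi_{n}^{(j)}\big\|=0 .
\]
\end{definition}

\begin{proposition}\label{enss}
Let $\cK$ be a closed subspace of some $\cH_{E_{1}}$, invariant under
$\e^{\i tH}$, on which $A^{+}$ vanishes. For every
$E\in\sigma(H_{|\cK})$ there is a slow sequence of unit vectors
$\Psi_{n}\in\cK$ with $(H-E)\Psi_{n}\to0$.
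\end{proposition}

\begin{proof}
Let $\psi\in\cK$ be a unit vector, let $t\geq0$, $R\geq1$, and define
$P_{R}^{\pm}$ using $\chi=\chi_{l}$. By \eqref{duhamel},
\[
A\psi_{t}=\e^{-\i tL}A_{t'}\psi
+\i\int_{t}^{t'}\e^{\i(r-t)L}J\psi_{r}\,\d r .
\]
We use this twice, estimating the integral by \eqref{PT} and Lemma
\ref{free} (1). First we apply $P_{R}^{+}$ and let $t'\to+\infty$.
Since $A_{t'}\psi\to0$ weakly, we get
\[
\|P_{R}^{+}A\psi_{t}\|\leq
C\int_{0}^{\infty}\langle R+r\rangle^{-s}\d r\leq C_{l}R^{1-s}.
\]
Next we apply $P_{R}^{-}=\one_{\{|x|>R\}}P_{0}^{-}$ and take $t'=0$,
which gives
\[
\|P_{R}^{-}A\psi_{t}\|\leq C_{l}R^{1-s}+\zeta_{l}(\psi,t),\qquad
\zeta_{l}(\psi,t):=\|P_{0}^{-}\e^{-\i t\omega}A\psi\|.
\]
The constant $C_{l}$ does not depend on $\psi$, $t$ or $R$. By Lemma
\ref{free} (1) and the density of the range of $\x^{-s}$, the operators
$P_{0}^{-}\e^{-\i t\omega}$ tend strongly to $0$. Hence
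$\zeta_{l}(\psi,t)\to0$ as $t\to+\infty$.

Now choose unit vectors $u_{n}\in\cK$ with $(H-E)u_{n}\to0$, and times
$t_{n}\geq0$ such that $\zeta_{l}(u_{n},t_{n})\leq1/n$ for all
$l\leq n$. Then $\Psi_{n}=\e^{-\i t_{n}H}u_{n}$ satisfies
$(H-E)\Psi_{n}\to0$ and
\[
\limsup_{n\to\infty}\|\one_{\{|x|>R\}}\chi_{l}(D)A\Psi_{n}\|
\leq2C_{l}R^{1-s}.
\]
By \eqref{sector} this sequence is slow.
\end{proof}

\begin{proposition}\label{descent}
Let $E\notin\sigma_{\rm pp}(H)+m\nn$, where $\sigma_{\rm pp}(H)$ is the
set of eigenvalues of $H$. For any Hilbert space $\ck$, a slow sequence
$(\Psi_{n})$ in $\ck\otimes\cH$ with $\Psi_{n}\in\Dom H$ and
$(H-E)\Psi_{n}\to0$ tends to $0$ in norm.
\end{proposition}

\begin{proof}
The statement is clear if $E<\inf\sigma(H)$. The hypothesis on $E$ is
inherited by $E-m$. By induction we may therefore assume that the
statement holds at $E-m$, for every $\ck$. Since
$\one_{]E+1,\infty[}(H)\Psi_{n}\to0$, we may also assume that
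$\Psi_{n}\in\ck\otimes\cH_{E+1}$.

\smallskip
{\it Step 1: there are no bosons of vanishing momentum.}
Let $\delta_{n}>0$ be any sequence tending to $0$, and set
\[
\theta_{n}=\one_{\{|D|<\delta_{n}\}},\qquad
\Phi_{n}=\theta_{n}A\Psi_{n}\in(\ck\otimes\ch)\otimes\cH .
\]
We regard $\ck\otimes\ch$ as a new auxiliary space. The sequence
$(\Phi_{n})$ is bounded. It is slow, because
$\|[q]\Phi_{n}^{(j)}\|\leq\sqrt{j+1}\,\|[q]\Psi_{n}^{(j+1)}\|$ for every
bounded $q$. As $\theta_{n}$ commutes with $L$ and $\omega\theta_{n}$
is bounded, \eqref{PT} shows that $\Phi_{n}\in\Dom H$ and
\[
(H-(E-m))\Phi_{n}=\theta_{n}A(H-E)\Psi_{n}-\theta_{n}J\Psi_{n}
-(\omega-m)\theta_{n}A\Psi_{n}.
\]
All three terms tend to $0$. Indeed $A$ and $\x^{s}J$ are bounded on
$\ck\otimes\cH_{E+1}$, while
\[
\|\theta_{n}\x^{-s}\|\leq\|\theta_{n}\x^{-s}\|_{\rm HS}=C\delta_{n}^{\hf},
\qquad\|(\omega-m)\theta_{n}\|\leq\delta_{n}.
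\]
By the induction hypothesis $\Phi_{n}\to0$. Since $\delta_{n}$ may tend
to $0$ arbitrarily slowly, it follows that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\|\one_{\{|D|<\delta\}}A\Psi_{n}\|=0 .
\]
For large momenta we have
$\|\one_{\{|D|>l\}}A\Psi_{n}\|\leq l^{-\hf}\|H_{0}^{\hf}\Psi_{n}\|\leq
Cl^{-\hf}$. Hence
\begin{equation}\label{nosoft}
\lim_{l\to\infty}\limsup_{n\to\infty}\|(1-\chi_{l}(D))A\Psi_{n}\|=0 .
\end{equation}

\smallskip
{\it Step 2: compactness.}
If $S$ is a compact operator on $\cH$ and $\eta>0$, then
\[
\|S\Psi_{n}\|\leq\|S\one_{[E-\eta,E+\eta]}(H)\|\|\Psi_{n}\|
+\eta^{-1}\|S\|\|(H-E)\Psi_{n}\|.
\]
Since $E$ is not an eigenvalue,
$\|S\one_{[E-\eta,E+\eta]}(H)\|\to0$ as $\eta\to0$. Therefore
$S\Psi_{n}\to0$. In particular $\Psi_{n}^{(0)}\to0$.

Let $j\geq1$. The operator $q=\one_{\{|x|\leq R\}}\chi_{l}(D)$ is a
compact contraction on $\ch$, so $q^{\otimes j}\Psi_{n}^{(j)}\to0$.
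Writing $1-q^{\otimes j}$ as a telescopic sum, we get
\[
\|\Psi_{n}^{(j)}\|\leq\|q^{\otimes j}\Psi_{n}^{(j)}\|
+j\big\|[\one_{\{|x|>R\}}\chi_{l}(D)]\Psi_{n}^{(j)}\big\|
+j\big\|[1-\chi_{l}(D)]\Psi_{n}^{(j)}\big\|.
\]
Let $n\to\infty$, then $R\to\infty$, then $l\to\infty$. The second term
disappears because $(\Psi_{n})$ is slow, and the third by
\eqref{sector} and \eqref{nosoft}. Thus $\Psi_{n}^{(j)}\to0$ for every
$j$. Since $\|N^{\hf}\Psi_{n}\|$ is bounded, $\Psi_{n}\to0$.
\end{proof}

\subsection{Wave operators and asymptotic completeness}\label{sec4.4}
For $F\in\ch$ let $a^{\pm\sharp}(F)$ be the creation and annihilation
operators of the regular CCR representation $W^{\pm}$. By \eqref{gen}
they extend the operators of Lemma \ref{cook}. Let $\cH_{\rm pp}(H)$ be
the closed span of the eigenvectors of $H$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. The formula
\[
\Omega^{\pm}\Big(\psi\otimes\prod_{i=1}^{n}a^{*}(F_{i})\Omega\Big)
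=\prod_{i=1}^{n}a^{\pm*}(F_{i})\psi
\]
defines unitary operators
$\Omega^{\pm}:\cH_{\rm pp}(H)\otimes\Gamma_{\rm s}(\ch)\to\cH$. They
satisfy
\[
\Omega^{\pm}(\one\otimes W(F))=W^{\pm}(F)\Omega^{\pm}\quad(F\in\ch),
\qquad\Omega^{\pm}H^{\pm}=H\Omega^{\pm},
\]
where $H^{\pm}=H_{|\cH_{\rm pp}(H)}\otimes\one+\one\otimes\d\Gamma(\omega)$.
In particular the space of asymptotic vacua equals $\cH_{\rm pp}(H)$.
\end{theorem}

\begin{proof}
{\it Isometry.} We have $F_{t}\to0$ weakly. Testing on coherent vectors
shows that $W(F_{t})\to\e^{-\|F\|^{2}/4}\one$ weakly. If $\psi,\psi'$
are eigenvectors of $H$ with eigenvalues $E,E'$, it follows that
\[
(\psi'|W^{+}(F)\psi)=\lim_{t\to+\infty}\e^{\i t(E'-E)}(\psi'|W(F_{t})\psi)
=(\psi'|\psi)(\Omega|W(F)\Omega),
\]
both sides being zero if $E\neq E'$. By the Weyl relations, the map
\[
\psi\otimes W(F)\Omega\mapsto W^{+}(F)\psi
\]
therefore extends to an isometry $\Omega^{+}$ of
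$\cH_{\rm pp}(H)\otimes\Gamma_{\rm s}(\ch)$ into $\cH$. By
Thm.~\ref{weyl} it intertwines $\one\otimes W(F)$ with $W^{+}(F)$, and
$\e^{\i tH^{+}}$ with $\e^{\i tH}$. It then also intertwines the field
operators, hence the creation operators, so it is given by the formula
in the statement.

\smallskip
{\it Completeness.} Let $\cR$ be the orthogonal complement of the range
of $\Omega^{+}$. It is invariant under $\e^{\i tH}$ and $W^{+}(F)$, and
it contains no eigenvector of $H$. Suppose that $\cR\neq\{0\}$, and set
\[
E_{0}=\inf\sigma(H_{|\cR}),\qquad\cK=\cR\cap\cH_{E_{0}+m/2}\neq\{0\}.
\]
Let $F\in\ch_{0}$. Differentiating \eqref{gen} at $\theta=0$ shows that
$\phi^{+}(F)$ maps $\cK$ into $\cR$. So does
$a^{+}(F)=(\phi^{+}(F)+\i\phi^{+}(\i F))/\sqrt2$. By \eqref{transfer},
\[
a^{+}(F)\cK\subset\cR\cap\cH_{E_{0}-m/2}=\{0\}.
\]
Hence $A^{+}$ vanishes on $\cK$, by \eqref{dual}. Props.~\ref{enss} and
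\ref{descent} now give
\[
\sigma(H_{|\cK})\subset\sigma_{\rm pp}(H)+m\nn .
\]
This set is countable, since $\cH$ is separable. A selfadjoint operator
with countable spectrum on a nonzero Hilbert space has an eigenvector,
which contradicts $\cK\subset\cR$. Therefore $\cR=\{0\}$ and
$\Omega^{+}$ is unitary.
\end{proof}

\begin{thebibliography}{DG2}

\bibitem[BK]{BK} H. Br\'ezis, T. Kato, Remarks on the Schr\"odinger
operator with singular complex potentials, {\em J. Math. Pures Appl.}
58 (1979), 137--151.

\bibitem[BD]{BD} L. Bruneau, J. Derezi\'nski, Pauli--Fierz Hamiltonians
defined as quadratic forms, {\em Rep. Math. Phys.} 54 (2004), 169--199.

\bibitem[DG1]{DG1} J. Derezi\'nski, C. G\'erard, Asymptotic
completeness in quantum field theory. Massive Pauli--Fierz
Hamiltonians, {\em Rev. Math. Phys.} 11 (1999), 383--450.

\bibitem[DG2]{DG2} J. Derezi\'nski, C. G\'erard, Spectral and
scattering theory of spatially cut-off $P(\varphi)_{2}$ Hamiltonians,
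{\em Comm. Math. Phys.} 213 (2000), 39--125.

\bibitem[E]{E} V. Enss, Asymptotic completeness for quantum mechanical
potential scattering. I. Short range potentials, {\em Comm. Math.
Phys.} 61 (1978), 285--291.

\bibitem[FGS]{FGS} J. Fr\"ohlich, M. Griesemer, B. Schlein, Asymptotic
completeness for Rayleigh scattering, {\em Ann. Henri Poincar\'e} 3
(2002), 107--170.

\bibitem[G]{G} C. G\'erard, Spectral and scattering theory of
space-cutoff charged $P(\varphi)_{2}$ models, arXiv:0906.5478 (2009).

\bibitem[GP]{GP} C. G\'erard, A. Panati, Spectral and scattering theory
for some abstract QFT Hamiltonians, {\em Rev. Math. Phys.} 21 (2009),
373--437; arXiv:0806.4597.

\bibitem[Hi]{Hi} F. Hiroshima, Multiplicity of ground states in quantum
field models: applications of asymptotic fields, {\em J. Funct. Anal.}
224 (2005), 431--470.

\bibitem[HK]{HK} R. H{\o}egh-Krohn, On the spectrum of the space
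cut-off $:\!P(\varphi)\!:$ Hamiltonian in two space-time dimensions,
{\em Comm. Math. Phys.} 21 (1971), 256--260.

\bibitem[H\"o]{Ho} L. H\"ormander, {\em The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem[N]{N} D. Nualart, {\em The Malliavin Calculus and Related
Topics}, 2nd ed., Springer, 2006.

\bibitem[RS]{RS} M. Reed, B. Simon, {\em Methods of Modern Mathematical
Physics II}, Academic Press, 1975.

\bibitem[Ro]{Ro} L. Rosen, The $(\phi^{2n})_{2}$ quantum field theory:
higher order estimates, {\em Comm. Pure Appl. Math.} 24 (1971),
417--457.

\bibitem[Si]{Si} B. Simon, {\em The $P(\phi)_{2}$ Euclidean (Quantum)
Field Theory}, Princeton University Press, 1974.

\bibitem[St]{St} E. M. Stein, {\em Singular Integrals and
Differentiability Properties of Functions}, Princeton University Press,
1970.

\end{thebibliography}
\end{document}
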